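\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short existence proof for Toda systems\\ with sign-changing prescribed functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Sun--Zhu existence theorem for the $SU(3)$ Toda system on a closed surface, with $\rho_1=4\pi$, $\rho_2\in(0,4\pi)$ and prescribed functions of arbitrary sign. The logarithmic Hardy--Littlewood--Sobolev inequality replaces the blowup analysis of solutions, and the test function is given by one global formula. As in their theorem, the curvature condition is needed at a single point. However, the function that selects this point must contain a term which is missing from the printed statement. We show by an example on the round sphere that the statement is false without this term.
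\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a closed connected Riemann surface of unit area, $K$ is its Gauss curvature, and $h_1,h_2\in C^2(M)$ are each positive somewhere. We want to minimize
\begin{align*}
J_{\rho_1,\rho_2}(u_1,u_2)=\frac13\int_M\left(|\nabla u_1|^2+\nabla u_1\nabla u_2+|\nabla u_2|^2\right)+\rho_1\int_Mu_1+\rho_2\int_Mu_2
\end{align*}
over
\begin{align*}
\mathcal H=\left\{(u_1,u_2)\in H^1(M)\times H^1(M):\ \int_Mh_1e^{u_1}=\int_Mh_2e^{u_2}=1\right\}.
\end{align*}
By the inequality of Jost and Wang \cite{JW01}, minimizers exist if $\rho_1,\rho_2\in(0,4\pi)$. Our subject is the borderline case $\rho_1=4\pi$, $\rho_2\in(0,4\pi)$, where the Euler--Lagrange equations form the Toda system
\begin{align}\label{toda}
\begin{cases}
-\Delta u_1=8\pi(h_1e^{u_1}-1)-\rho_2(h_2e^{u_2}-1),\\
-\Delta u_2=2\rho_2(h_2e^{u_2}-1)-4\pi(h_1e^{u_1}-1).
\end{cases}
\end{align}

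The scalar model is $-\Delta u=8\pi(he^u-1)$. Let $G_x=G(\cdot,x)$ be the Green function, normalized by
\begin{align*}
-\Delta G_x=8\pi(\delta_x-1),\qquad\int_MG_x=0,
\end{align*}
and put $A(x)=\lim_{y\to x}(G_x(y)+4\log d(x,y))$. For $h>0$, Ding, Jost, Li and Wang \cite{DJLW97} solved this equation when $\Delta\log h+8\pi-2K>0$ at a maximum point of $2\log h+A$. The positivity of $h$ was removed in \cite{YZ17,SZ24,Z24}. For the system, the corresponding condition at a point $p$ is
\begin{align}\label{cond}
\Delta\log h_1(p)+8\pi-\rho_2-2K(p)>0.
\end{align}

\begin{thm}[Jost--Lin--Wang \cite{JLW06}]\label{thm-jlw}
If $h_1,h_2>0$, $\rho_2\in(0,4\pi)$ and \eqref{cond} holds at all $p\in M$, then $J_{4\pi,\rho_2}$ attains its infimum on $\mathcal H$.
\end{thm}

See also Li and Li \cite{LL05}. Sun and Zhu \cite{SZ1} allowed $h_1$ and $h_2$ to change sign, and asked for \eqref{cond} at only one point of $M_+=\{h_1>0\}$. To describe that point, call $(G_1,G_2)$ a \emph{Green pair with pole $x$} if
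\begin{align}\label{pair}
\begin{cases}
-\Delta G_1=8\pi(\delta_x-1)-\rho_2(h_2e^{G_2}-1),\\
-\Delta G_2=2\rho_2(h_2e^{G_2}-1)-4\pi(\delta_x-1),\\
\int_MG_1=0,\quad\int_Mh_2e^{G_2}=1,\quad\sup_MG_2<\infty.
\end{cases}
\end{align}
Such a pair determines two numbers,
\begin{align*}
A_1=\lim_{y\to x}\left(G_1(y)+4\log d(x,y)\right),\qquad B=\frac{\rho_2}{4\pi}\int_MG_2(h_2e^{G_2}+1).
\end{align*}
Theorem 1.3 of \cite{SZ1} asserts that a minimizer exists if \eqref{cond} holds at a maximum point $p$ of $2\log h_1+A_1$ on $M_+$.

This statement needs a correction. The lower bound in \cite[Section 3]{SZ1} and the upper bound in \cite[Section 4]{SZ1} both contain the term $2\pi B$, and the two are treated as equal. But the first belongs to a pair whose pole is the blowup point, and the second to a pair with pole $p$. So $B$ has to be included in the function that is maximized. For $x\in M_+$ we set
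\begin{align*}
A_*(x)=\max\{A_1-B:\ (G_1,G_2)\text{ is a Green pair with pole }x\}.
\end{align*}
Lemma \ref{lem-pair} shows that this is well defined. With $A_*$ in place of $A_1$, the theorem of Sun and Zhu reads as follows.

\begin{thm}\label{thm-main}
Assume that $h_1,h_2\in C^2(M)$ are each positive somewhere and that $\rho_2\in(0,4\pi)$. Then $2\log h_1+A_*$ attains its maximum over $M_+$. If \eqref{cond} holds at one maximum point $p$, then $J_{4\pi,\rho_2}$ attains its infimum on $\mathcal H$ at a solution of \eqref{toda}.
\end{thm}

\begin{cor}\label{cor}
A minimizer exists in each of the following cases.

$(i)$ Condition \eqref{cond} holds on all of $M_+$.

$(ii)$ $B$ has the same value for all Green pairs with pole in $M_+$, and \eqref{cond} holds at the pole of a pair that maximizes $2\log h_1+A_1$.
\end{cor}

Case $(i)$ contains Theorem \ref{thm-jlw}, and is the form in which Sun and Zhu restate their result in \cite{SZ2}. Case $(ii)$ is the statement printed in \cite{SZ1}, under the assumption made tacitly in its proof. Without that assumption the printed statement is false, even for positive functions.

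\begin{thm}\label{thm-ex}
On the round sphere of unit area there are $\rho_2\in(0,4\pi)$ and smooth positive functions $h_1,h_2$ with the following properties. Every point $x$ is the pole of exactly one Green pair, $A_1$ is continuous in $x$, and \eqref{cond} holds at every maximum point of $2\log h_1+A_1$. Nevertheless $J_{4\pi,\rho_2}$ has no minimizer in $\mathcal H$.
\end{thm}

Case $(i)$ of Corollary \ref{cor} was also proved by Fei \cite{Fei}, who allows a singular source, and by Luo, Sun and Wang \cite{LSW}, who use a flow and treat $SU(N+1)$. The pole in \cite{LSW} is chosen by minimizing the whole limiting energy, as it is here. These proofs, like that of \cite{SZ1}, rest on a blowup analysis of solutions.

We work instead with an arbitrary minimizing sequence. We subtract from $u_1$ the potential of the probability density proportional to $h_1^+e^{u_1}$, and complete a square. Everything except this density then stays bounded in $H^1$, whatever the signs of $h_1$ and $h_2$. Apart from linear elliptic theory, only two classical scalar inequalities are used, \eqref{MT} and \eqref{HLS} below. We need no subcritical approximation, Brezis--Merle estimate, Pohozaev identity, classification of bubbles, neck estimate or Jost--Wang inequality.

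Several ideas are borrowed. The comparison of a concentration level with a test function is the scheme of \cite{DJLW97}. The duality between \eqref{MT} and \eqref{HLS} goes back to \cite{Be93,CL92}; it was applied to systems in \cite{W99,SW05}, and the square remainder appears in \cite{DJ14}. Lemma \ref{lem-conc} is a dual form of the concentration lemma coming from \cite{CL91}. That lemma and the bound \eqref{sharp} are close to Okikiolu's analysis of the scalar problem \cite{Ok08}; we prove both directly. Writing the test function as a function of $G_p$ is in the spirit of harmonic transplantation \cite{Fl92}.

Section 2 studies minimizing sequences and Section 3 bounds their energy from below. Section 4 finishes the proof of Theorem \ref{thm-main}. Section 5, which is not needed for that proof, contains the example. We write $\rho=\rho_2$ and $\|\cdot\|=\|\cdot\|_{L^2(M)}$, and we agree that $\log a=-\infty$ for $a\le0$. Constants $C$ may change at each occurrence, and subsequences are not relabelled.

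\section{Analysis of minimizing sequences}

Let $X=\{u\in H^1(M):\int_Mu=0\}$. The Moser--Trudinger inequality \cite{Fon,DJLW97} states that
\begin{align}\label{MT}
\log\int_Me^u\le\frac1{16\pi}\|\nabla u\|^2+C,\qquad u\in X.
\end{align}
It implies that $e^{u_n}\to e^u$ in $L^2$ whenever $u_n\rightharpoonup u$ in $X$. The logarithmic Hardy--Littlewood--Sobolev inequality \cite{Be93,CL92} states that every compactly supported probability density $f\in L^2(\mathbb R^2)$ satisfies
\begin{align}\label{HLS}
\int_{\mathbb R^2}f\log f+2\iint_{\mathbb R^2\times\mathbb R^2}f(z)f(w)\log|z-w|\ge-1-\log\pi.
\end{align}
Recall also that $G$ is symmetric and that $G+4\log d$ extends continuously to $M\times M$. Hence $G\ge-C$, $A$ is continuous, and
\begin{align*}
\sigma_x(y):=e^{-G(x,y)/2}
\end{align*}
is continuous on $M\times M$ and vanishes exactly on the diagonal.

The quadratic part of the functional is
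\begin{align}\label{Q}
Q(u)=\frac14\|\nabla u_1\|^2+\frac13\|\nabla(u_2+\tfrac12u_1)\|^2,
\end{align}
and by symmetry $Q(u)\ge\frac14\|\nabla u_i\|^2$ for $i=1,2$. Define
\begin{align*}
J(u)=Q(u)+4\pi\left(\int_Mu_1-\log\int_Mh_1e^{u_1}\right)+\rho\left(\int_Mu_2-\log\int_Mh_2e^{u_2}\right),
\end{align*}
with values in $(-\infty,+\infty]$. This functional equals $J_{4\pi,\rho}$ on $\mathcal H$, and does not change when constants are added to $u_1,u_2$. Any $u$ with $J(u)<\infty$ can be moved into $\mathcal H$ by adding constants. So it is enough to minimize $J$ on $X\times X$, where it is weakly lower semicontinuous.

For a probability density $f\in L^2(M)$, put $Gf=\int_MG_yf(y)\,dy\in X$. Then $Gf\ge-C$, and $\int_M\nabla Gf\,\nabla\varphi=8\pi\int_Mf\varphi$ for all $\varphi\in X$. Set
\begin{align*}
F(f)=\int_Mf\log f-\frac1{16\pi}\|\nabla Gf\|^2=\int_Mf\log f-\frac12\iint G(x,y)f(x)f(y).
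\end{align*}
Jensen's inequality gives $\log\int_Me^{Gf}\ge\int_MfGf-\int_Mf\log f$. Therefore, by \eqref{MT},
\begin{align}\label{Fbelow}
F(f)\ge\frac1{16\pi}\|\nabla Gf\|^2-\log\int_Me^{Gf}\ge-C.
\end{align}

The next lemma is the main step. In it $h_1^+=\max\{h_1,0\}$, and integrals against $f$ are taken over $M_+$.

\begin{lem}\label{lem-key}
Let $u\in X\times X$ with $J(u)<\infty$, and put
\begin{align*}
f=\frac{h_1^+e^{u_1}}{\int_Mh_1^+e^{u_1}},\qquad v_1=u_1-Gf,\qquad v_2=u_2+\frac12Gf.
\end{align*}
Then
\begin{align}\label{key}
J(u)\ge Q(v_1,v_2)+4\pi F(f)-4\pi\int f\log h_1-\rho\log\int_Mh_2e^{v_2-Gf/2}.
\end{align}
Moreover $\inf J>-\infty$, and an upper bound for $J(u)$ gives bounds for $\|\nabla v_1\|$, $\|\nabla v_2\|$, $F(f)$ and $\int f\log h_1$.
\end{lem}

\begin{proof}
On $M_+$ we have $\log\int_Mh_1^+e^{u_1}=u_1+\log h_1-\log f$. Integrating against $f$, we get
\begin{align*}
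\log\int_Mh_1e^{u_1}\le\frac1{8\pi}\int_M\nabla Gf\,\nabla u_1+\int f\log h_1-\int f\log f.
\end{align*}
Completing the square,
\begin{align*}
\frac14\|\nabla u_1\|^2-4\pi\log\int_Mh_1e^{u_1}\ge\frac14\|\nabla v_1\|^2+4\pi F(f)-4\pi\int f\log h_1.
\end{align*}
Since $u_2+\frac12u_1=v_2+\frac12v_1$, this and \eqref{Q} prove \eqref{key}. Next, $Gf\ge-C$ and \eqref{MT} give
\begin{align*}
\rho\log\int_Mh_2e^{v_2-Gf/2}\le\frac\rho{16\pi}\|\nabla v_2\|^2+C\le\frac\rho{4\pi}Q(v_1,v_2)+C.
\end{align*}
Thus
\begin{align*}
J(u)\ge\left(1-\frac\rho{4\pi}\right)Q(v_1,v_2)+4\pi F(f)-4\pi\int f\log h_1-C.
\end{align*}
Each term on the right is bounded from below, and the remaining claims follow.
\end{proof}

Fix a minimizing sequence $u^n\in X\times X$, and let $f_n,v_1^n,v_2^n$ be given by Lemma \ref{lem-key}. If a subsequence of $u^n$ is bounded, its weak limit minimizes $J$. Otherwise $\|\nabla Gf_n\|\to\infty$, because $v_1^n$ and $v_2^n$ are bounded in $X$.

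\begin{definition}
The sequence $u^n$ \emph{blows up} if $\|\nabla Gf_n\|\to\infty$.
\end{definition}

Given a density $f$ and an open set $\Omega$ with $m=\int_\Omega f>0$, write $f^\Omega=m^{-1}f1_\Omega$.

\begin{lem}\label{lem-split}
There is a bounded function $\omega$ on $(0,1]$, depending only on $(M,g)$, such that $\omega(m)\to0$ as $m\to1$ and
\begin{align}\label{split}
F(f)\ge mF(f^\Omega)+\frac m{16\pi}\|\nabla Gf^\Omega-\nabla Gf\|^2-\omega(m).
\end{align}
\end{lem}

\begin{proof}
For $m=1$ take $\omega(1)=0$. For $m<1$, write $f=mf'+(1-m)f''$ with $f'=f^\Omega$. The densities $f'$ and $f''$ live on disjoint sets, so expanding both terms of $F$ gives
\begin{align*}
F(f)={}&mF(f')+(1-m)F(f'')+m\log m+(1-m)\log(1-m)\\
&+\frac{m(1-m)}{16\pi}\|\nabla Gf'-\nabla Gf''\|^2.
\end{align*}
Now use $F(f'')\ge-C$ and $f'-f=(1-m)(f'-f'')$.
\end{proof}

\begin{lem}\label{lem-conc}
If $u^n$ blows up, then along a subsequence $f_n\rightharpoonup\delta_q$ as measures, for some $q\in M_+$.
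\end{lem}

\begin{proof}
We may assume $f_n\rightharpoonup\mu$. If $\mu$ is not a Dirac mass, there are open sets $\Omega_1,\Omega_2$ of positive $\mu$-measure with disjoint closures. Since $F(f_n)\le C$, \eqref{split} and \eqref{Fbelow} give $\|\nabla Gf_n^{\Omega_i}-\nabla Gf_n\|\le C$ for $i=1,2$ and large $n$. As $\|\nabla Gf_n\|\to\infty$, it follows that
\begin{align*}
8\pi\iint G(x,y)f_n^{\Omega_1}(x)f_n^{\Omega_2}(y)=\int_M\nabla Gf_n^{\Omega_1}\,\nabla Gf_n^{\Omega_2}\to+\infty.
\end{align*}
This is impossible, because $G$ is bounded on $\Omega_1\times\Omega_2$. Hence $\mu=\delta_q$. By Lemma \ref{lem-key} and Jensen's inequality,
\begin{align}\label{hq}
-C\le\int f_n\log h_1\le\log\int f_nh_1\to\log h_1(q),
\end{align}
so $h_1(q)>0$.
\end{proof}

\section{A lower bound for the energy}

We use the following coordinate at a point $q\in M$. Take an isothermal coordinate $z$ centred at $q$, with $g=e^\phi|dz|^2$. The function $H=G_q+4\log|z|$ is smooth, and
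\begin{align}\label{lap}
\Delta H=8\pi,\qquad\Delta\phi=-2K.
\end{align}
Replacing $z$ by $az+bz^2$ adds $4\log|a+bz|$ to $H$, so we can arrange that $H(0)=0$ and $\nabla H(0)=0$. The continuous function $R(z,w)=G(z,w)+4\log|z-w|$ satisfies $H(0)=R(0,0)=A(q)-2\phi(0)$. In this coordinate, therefore,
\begin{align}\label{coord}
H=O(|z|^2),\qquad R(0,0)=0,\qquad\phi(0)=\tfrac12A(q).
\end{align}

For $x\in M_+$ and $v\in X$, define
\begin{align*}
E(x,v)=\frac14\|\nabla v\|^2-\rho\log\int_Mh_2\sigma_xe^v-4\pi\log h_1(x)-2\pi A(x)-4\pi(1+\log\pi),
\end{align*}
and let $\Lambda(x)=\inf_XE(x,\cdot)$. This is finite, since $h_2\sigma_x$ is positive somewhere and, by \eqref{MT},
\begin{align}\label{coercive}
E(x,v)\ge\frac14\left(1-\frac\rho{4\pi}\right)\|\nabla v\|^2-4\pi\log h_1(x)-C.
\end{align}

\begin{prop}\label{prop-low}
If $u^n$ blows up and $q$ is as in Lemma \ref{lem-conc}, then $\inf J\ge\Lambda(q)$.
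\end{prop}

\begin{proof}
We pass to the limit in \eqref{key}. Let $D$ be a small coordinate disc around $q$, and let $\tilde f_n=e^\phi f_n^D$. This is a probability density for $dz$, and $\tilde f_n\rightharpoonup\delta_0$. By \eqref{HLS} and \eqref{coord},
\begin{align*}
F(f_n^D)&=\int\tilde f_n\log\tilde f_n-\int\phi\tilde f_n+\iint\left(2\log|z-w|-\tfrac12R(z,w)\right)\tilde f_n(z)\tilde f_n(w)\\
&\ge-1-\log\pi-\tfrac12A(q)+o(1).
\end{align*}
Since $\int_Df_n\to1$, \eqref{split} yields
\begin{align}\label{sharp}
\liminf_{n\to\infty}F(f_n)\ge-1-\log\pi-\tfrac12A(q).
\end{align}

We may assume $v_2^n\rightharpoonup v$ in $X$. Then $\liminf Q(v_1^n,v_2^n)\ge\frac14\|\nabla v\|^2$, and $e^{v_2^n}\to e^v$ in $L^2$. The map $y\mapsto G_y$ is continuous into $L^1(M)$, so $Gf_n\to G_q$ in $L^1$. As $Gf_n\ge-C$, this implies $e^{-Gf_n/2}\to\sigma_q$ in $L^2$. Hence
\begin{align*}
\int_Mh_2e^{v_2^n-Gf_n/2}\to\int_Mh_2\sigma_qe^v.
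\end{align*}
Inserting these facts, \eqref{hq} and \eqref{sharp} into \eqref{key}, we obtain $\inf J\ge E(q,v)\ge\Lambda(q)$.
\end{proof}

We now express $\Lambda$ in terms of Green pairs. The critical points of $E(x,\cdot)$ are the solutions $v\in X$ of
\begin{align}\label{EL}
-\Delta v=2\rho(k-1),\qquad k=\frac{h_2\sigma_xe^v}Z,\qquad Z=\int_Mh_2\sigma_xe^v>0.
\end{align}
The function $\sigma_x$ is smooth, being $|z|^2e^{-H/2}$ near $x$. So $v\in C^2(M)$ by elliptic regularity. Testing \eqref{EL} with $v$ and with $G_x$ gives
\begin{align}\label{tested}
\|\nabla v\|^2=2\rho\int_Mkv,\qquad4\pi v(x)=\rho\int_MkG_x.
\end{align}

\begin{lem}\label{lem-pair}
For each $x\in M_+$ the infimum $\Lambda(x)$ is attained, and $\Lambda$ attains its minimum over $M_+$. The Green pairs with pole $x$ are exactly
\begin{align}\label{dict}
G_1=G_x-\tfrac12v,\qquad G_2=v-\tfrac12G_x-\log Z,
\end{align}
where $v$ solves \eqref{EL}. The maximum defining $A_*(x)$ exists, and
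\begin{align}\label{Lambda}
\Lambda(x)=-4\pi(1+\log\pi)-2\pi\left(2\log h_1(x)+A_*(x)\right).
\end{align}
\end{lem}

\begin{proof}
By \eqref{coercive}, on a sublevel set of $E$ the function $v$ is bounded in $X$ and $x$ stays in a compact subset of $M_+$. Also $E$ is lower semicontinuous when $x_n\to x$ and $v_n\rightharpoonup v$. This proves the first sentence.

If $v$ solves \eqref{EL}, then \eqref{dict} solves \eqref{pair}. Conversely, for a Green pair put $v=G_2+\frac12G_x-\int_MG_2$. Then $-\Delta v=2\rho(h_2e^{G_2}-1)$ is bounded, so $v\in X$ and $v$ solves \eqref{EL}. The function $G_1-G_x+\frac12v$ is harmonic with mean zero, so \eqref{dict} holds.

For the pair \eqref{dict} we have $h_2e^{G_2}=k$, and \eqref{tested} gives
\begin{align}\label{AB}
A_1=A(x)-\tfrac12v(x),\qquad2\pi B=\tfrac14\|\nabla v\|^2-\pi v(x)-\rho\log Z.
\end{align}
Thus $E(x,v)=-4\pi(1+\log\pi)-2\pi(2\log h_1(x)+A_1-B)$. Minimizing over the critical points $v$ gives \eqref{Lambda}.
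\end{proof}

\section{End of the proof of Theorem \ref{thm-main}}

\subsection{Reduction to an upper bound}

\begin{prop}\label{prop-up}
For every $p\in M_+$ we have $\inf J\le\Lambda(p)$. The inequality is strict if \eqref{cond} holds at $p$.
\end{prop}

Grant this for the moment. By Lemma \ref{lem-pair}, $2\log h_1+A_*$ has maximum points in $M_+$, and they are the minimum points of $\Lambda$. Suppose that \eqref{cond} holds at such a point $p$. If $u^n$ blew up, Propositions \ref{prop-low} and \ref{prop-up} would give
\begin{align*}
\inf J<\Lambda(p)\le\Lambda(q)\le\inf J.
\end{align*}
So $u^n$ has a bounded subsequence, and $J$ has a minimizer. After adding constants, it lies in $\mathcal H$ and solves \eqref{toda}, classically by elliptic regularity. This proves Theorem \ref{thm-main}. Corollary \ref{cor} is an immediate consequence.

\subsection{The test function}

\begin{proof}[Proof of Proposition \ref{prop-up}]
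Let $v$ minimize $E(p,\cdot)$, let $k$ and $Z$ be as in \eqref{EL} with $x=p$, and write $\sigma=\sigma_p$. For small $t>0$, set
\begin{align*}
U=-2\log(t+\sigma),\qquad u_1=U-\tfrac12v,\qquad u_2=v-\tfrac12U.
\end{align*}
Note that $G_p-U=2\log(1+t/\sigma)$, and that $\int_Mh_2e^{u_2}=\int_Mh_2e^v(\sigma+t)=Z+O(t)$. By \eqref{Q},
\begin{align}\label{Jtest}
J(u)=I_1+I_2+\frac14\|\nabla v\|^2-\rho\log Z-4\pi\log\int_M\frac{h_1e^{-v/2}}{(t+\sigma)^2}+O(t),
\end{align}
where
\begin{align*}
I_1=\frac14\|\nabla U\|^2+4\pi\int_MU,\qquad I_2=-\frac14\int_M\nabla U\nabla v-\frac\rho2\int_MU.
\end{align*}

\textbf{Step 1: the term $I_1$.} Put $\Theta=U-\frac{2t}{t+\sigma}$. From $\nabla\sigma=-\frac12\sigma\nabla G_p$ we get
\begin{align*}
\nabla U=\frac\sigma{t+\sigma}\nabla G_p,\qquad\nabla\Theta=\frac{\sigma^2}{(t+\sigma)^2}\nabla G_p.
\end{align*}
So $\|\nabla U\|^2=\int_M\nabla G_p\nabla\Theta=8\pi(\Theta(p)-\int_M\Theta)$. Since $\Theta(p)=-2\log t-2$ and $\int_MU=-2\int_M\log(1+t/\sigma)$,
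\begin{align*}
I_1=-4\pi(1+\log t)+4\pi\int_M\left(\frac t{t+\sigma}-\log\Big(1+\frac t\sigma\Big)\right)\le-4\pi(1+\log t).
\end{align*}

\textbf{Step 2: the term $I_2$.} We have $|k|\le C\sigma$ and $0\le G_p-U\le2t/\sigma$. By \eqref{EL} and \eqref{tested},
\begin{align*}
I_2=-\frac\rho2\int_MkU=-\frac\rho2\int_MkG_p+O(t)=-2\pi v(p)+O(t).
\end{align*}
With $h=h_1e^{(v(p)-v)/2}$, \eqref{Jtest} now becomes
\begin{align}\label{Jtest2}
J(u)\le-4\pi+\frac14\|\nabla v\|^2-\rho\log Z-4\pi\log\int_M\frac{th}{(t+\sigma)^2}+O(t).
\end{align}

\textbf{Step 3: the remaining integral.} Use the coordinate \eqref{coord} at $p$. The function $\Phi=he^{\phi+H}$ is $C^2$, and $\Phi(0)=h_1(p)e^{A(p)/2}>0$. Since $k(p)=0$, we have $\Delta v(p)=2\rho$. Together with \eqref{lap}, this gives
\begin{align*}
\frac{\Delta\Phi}\Phi(p)\ge\Delta\log\Phi(p)=\Delta\log h_1(p)+8\pi-\rho-2K(p).
\end{align*}
Fix a real number $c$ with $4c\,\Phi(0)<\Delta_{\mathbb R^2}\Phi(0)$. If \eqref{cond} holds, we can and do take $c>0$. By Taylor's formula there is $\delta>0$ such that, for $r\le\delta$, $\Phi$ is positive on the circle $|z|=r$ and its mean there is at least $\Phi(0)(1+cr^2)$.

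On $|z|<\delta$ we have $\sigma=|z|^2e^{-H/2}$, and $H=O(|z|^2)$ gives
\begin{align*}
te^{H/2}+|z|^2\le(1+Ct)(t+|z|^2).
\end{align*}
Outside this disc $\sigma$ is bounded away from zero. Therefore
\begin{align*}
\int_M\frac{th}{(t+\sigma)^2}&\ge\int_{|z|<\delta}\frac{t\,\Phi\,dz}{(te^{H/2}+|z|^2)^2}-Ct\\
&\ge\frac{\pi\Phi(0)}{(1+Ct)^2}\int_0^{\delta^2}\frac{t(1+cs)}{(t+s)^2}\,ds-Ct\\
&=\pi h_1(p)e^{A(p)/2}\left(1+ct\log\frac1t+O(t)\right).
\end{align*}
In particular the integral is positive for small $t$. Substituting into \eqref{Jtest2},
\begin{align*}
\inf J\le J(u)\le\Lambda(p)-4\pi c\,t\log\frac1t+O(t).
\end{align*}
Letting $t\to0$ proves the first claim. If $c>0$, any small $t$ proves the second.
\end{proof}

\begin{rem}
The two propositions also show that if some minimizing sequence blows up at $q$, then $\inf J=\Lambda(q)=\min_{M_+}\Lambda$ and \eqref{cond} fails at $q$.
\end{rem}

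\begin{rem}
A one-point condition is essential if $h_1$ really changes sign. If \eqref{cond} holds on all of $M_+$, then $\log h_1^++C|z|^2$ is locally subharmonic. So $\{h_1\le0\}$ has measure zero, and $h_1\ge0$. By contrast, on a flat torus with $h_2\equiv1$ the function $A_*$ is constant. There Theorem \ref{thm-main} asks only that $\Delta\log h_1>\rho_2-8\pi$ at one maximum point of $h_1$.
\end{rem}

\section{Proof of Theorem \ref{thm-ex}}

Let $M$ be the round sphere of unit area, so that $K=4\pi$. Put $s_y(x)=\sin^2(\theta/2)$, where $\theta$ is the angle between $x$ and $y$. Then $s_y$ is uniformly distributed on $[0,1]$, and
\begin{align*}
\Delta s_y=4\pi(1-2s_y),\qquad|\nabla s_y|^2=4\pi s_y(1-s_y).
\end{align*}
It follows that $G_y=-2\log s_y-2$, that $\sigma_y$ is a fixed multiple of $s_y$, and that $A\equiv-2-2\log\pi$.

\medskip
\textbf{Step 1: if $h_1,h_2>0$, there is no minimizer.} By Onofri's inequality \cite{On82}, \eqref{MT} holds here with $C=0$. So $F\ge0$ by \eqref{Fbelow}. Given $u\in X\times X$, take $f>0$ and $v_2$ from Lemma \ref{lem-key}, and put $Z_y=\int_Mh_2\sigma_ye^{v_2}$. For each $x$ the continuous function $y\mapsto\sigma_y(x)/Z_y$ is not constant, so Jensen's inequality is strict:
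\begin{align*}
\exp\left(-\frac12Gf(x)-\int_Mf(y)\log Z_y\,dy\right)<\int_Mf(y)\frac{\sigma_y(x)}{Z_y}\,dy.
\end{align*}
Multiplying by $h_2e^{v_2}$ and integrating in $x$, we find
\begin{align*}
\log\int_Mh_2e^{v_2-Gf/2}<\int_Mf(y)\log Z_y\,dy.
\end{align*}
The last two terms in the definition of $E$ cancel on the sphere. Hence \eqref{key} and Proposition \ref{prop-up} give
\begin{align*}
J(u)>\int_Mf(y)E(y,v_2)\,dy\ge\min_M\Lambda\ge\inf J.
\end{align*}

\textbf{Step 2: $A_1$ for small $\rho$.} Fix a smooth $h_2>0$ and let $\rho\le1$. The constants in this step depend only on $h_2$. With pole $y$, equation \eqref{EL} reads $v=\frac\rho{4\pi}Gk$, where $k$ is a probability density. So any solution satisfies $v\ge-C$ and, by Jensen's inequality,
\begin{align*}
\int_Me^{2v}\le\sup_x\int_Me^{\rho G_x/2\pi}\le C.
\end{align*}
Hence $\|k\|\le C$, and then $\|v\|_{L^\infty}\le C\rho$.

On the closed unit ball of $C(M)$ the map $v\mapsto k\in C(M)$ is bounded and Lipschitz, uniformly in $y$. For small $\rho$, the map $v\mapsto\frac\rho{4\pi}Gk$ is thus a contraction of this ball, and it depends continuously on $y$. By Lemma \ref{lem-pair}, each $y$ is the pole of exactly one Green pair, and $A_1$ is continuous. Moreover $k=h_2s_y/\int_Mh_2s_y+O(\rho)$ uniformly. So \eqref{tested} and \eqref{AB} give, uniformly in $y$,
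\begin{align}\label{A1}
A_1(y)=A+\frac\rho{4\pi}\left(1-b(y)+O(\rho)\right),\qquad b(y)=-\frac{\int_Mh_2\,s_y\log s_y}{\int_Mh_2\,s_y}.
\end{align}

\textbf{Step 3: choice of the data.} Let $N,S$ be antipodal points, and put $s=s_N$ and $\tau=s(1-s)$. Then $\Delta\tau=4\pi(1-6\tau)$. When $h_2\rightharpoonup\delta_N+\delta_S$, the function $b$ converges uniformly to
\begin{align*}
b_0=-s\log s-(1-s)\log(1-s).
\end{align*}
Applying $-\log(1-a)\ge a+a^2/2$ with $a=s$ and $a=1-s$, we get $b_0\ge\frac52\tau$.

Fix a smooth $h_2>0$ with $|b-b_0|<10^{-3}$. Then fix $\rho$ so small that Step 2 applies and the term $O(\rho)$ in \eqref{A1} is less than $10^{-3}$ in absolute value. Finally let
\begin{align*}
h_1=\exp\left(\frac{9\rho}{32\pi}\tau\right).
\end{align*}
By \eqref{A1},
\begin{align*}
2\log h_1+A_1=A+\frac\rho{4\pi}\left(1+\frac94\tau-b_0+\eta\right),\qquad|\eta|<\frac1{500}.
\end{align*}
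The function $\frac94\tau-b_0$ is at most $-\tau/4$, and it vanishes at $N$. Comparing with the value at $N$, we see that every maximum point $p$ of $2\log h_1+A_1$ satisfies $\tau(p)<\frac8{500}<\frac1{54}$. At such a point
\begin{align*}
\Delta\log h_1(p)+8\pi-\rho-2K=\frac\rho8\left(1-54\,\tau(p)\right)>0.
\end{align*}
So \eqref{cond} holds at $p$, while by Step 1 there is no minimizer. \hfill$\square$

\end{document}
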